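\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\corr}{cor}

\title{Strongly MDS Convolutional Codes over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For general parameters, strongly MDS convolutional codes have been known only over fields whose size is at least exponential in the length~$n$. We determine the admissible fields for fixed rate, bounded memory and all but a vanishing fraction of the degrees~$\delta$: a strongly MDS $(n,k,\delta)$-code exists over $\F_q$ if and only if there is an MDS block code over $\F_q$ of length $n(\lfloor\delta/k\rfloor+1)$ and dimension $k(\lfloor\delta/k\rfloor+1)-\delta$. In particular, fields of linear size suffice. When $\delta$ lies at least $\varepsilon n$ below the next multiple of $n-k$, we also give explicit codes over fields of polynomial size in any fixed characteristic. If moreover $k$ divides $\delta$, these codes have an algebraic feedback decoder which corrects errors up to half the free distance in every sliding window, using $O(n^3)$ field operations per time step.
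\end{abstract}

\section{Introduction}

Reed--Solomon codes meet the Singleton bound, exist over fields of linear size, and can be decoded algebraically. Gluesing-Luerssen, Rosenthal and Smarandache~\cite{GRS} introduced strongly MDS codes as their convolutional counterpart. They left open how large the field has to be, and they asked for a family with an algebraic structure and a decoder comparable to those of Reed--Solomon codes. This paper addresses both questions for codes of large length.

Let $\F=\F_q$ and $0<k<n$. A matrix $G=\sum_jG_jD^j\in\F[D]^{k\times n}$ of rank~$k$ generates the code $\C=\{uG\mid u\in\F(\!(D)\!)^k\}$. Its \emph{degree}~$\delta$ is the smallest sum of the row degrees of a polynomial generator matrix, and $\C$ is then called an $(n,k,\delta)$-code. We assume $\delta\ge1$. For $v=\sum_jv_jD^j$ write $v_{[a,b]}=(v_a,\ldots,v_b)$. The \emph{column distance} $d^c_j$ is the least Hamming weight of $v_{[0,j]}$ among the codewords whose first nonzero coefficient is~$v_0$. It is at most the free distance, which by~\cite{RS} is at most the generalized Singleton bound
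\[
 d:=(n-k)\Big(\Big\lfloor\frac{\delta}{k}\Big\rfloor+1\Big)+\delta+1 .
\]
Codes of free distance~$d$ are called \emph{MDS}. One also has $d^c_j\le(n-k)(j+1)+1$, so $d^c_j$ cannot reach~$d$ before the time
\[
 M:=\Big\lfloor\frac{\delta}{k}\Big\rfloor+\Big\lceil\frac{\delta}{n-k}\Big\rceil .
\]
The code is \emph{strongly MDS} if $d^c_M=d$. It has a \emph{maximum distance profile} if $d^c_j=(n-k)(j+1)+1$ for all $j\le\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$. The two properties coincide when $n-k$ divides~$\delta$, see~\cite{GRS}.

Strongly MDS codes of rate $(n-1)/n$ were obtained in~\cite{GRS} from superregular matrices. Hutchinson~\cite{Hu} proved existence for all parameters, and Napp and Smarandache~\cite{NS} gave a general construction. The general bounds on the field size are at least exponential in~$n$ for fixed rate and $\delta$ proportional to~$n$; see also~\cite{ANP,HST}. Fields of linear size are known to suffice for the weaker MDS property~\cite{SGR}, and for special strongly MDS codes such as the unit-memory codes of relatively small degree of Chan and Xiong~\cite{CX}. For codes with maximum distance profile, superlinear lower bounds are given by Chen~\cite{Ch} and by Shi, Qiu and Fang~\cite{SQF}.

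Our results are governed by the \emph{slack}
\[
 g:=(n-k)\Big\lceil\frac{\delta}{n-k}\Big\rceil-\delta\in\{0,\ldots,n-k-1\}.
\]
Throughout the paper we write
\[
 \delta=\mu k+\rho\ \ (0\le\rho<k),\qquad \kappa=k-\rho,\qquad N=n(\mu+1),\qquad w=M+1,
\]
so that
\begin{equation}\label{e-d}
 d=N-\kappa+1=(n-k)w+1-g .
\end{equation}
We prove the following.
\begin{enumerate}
\item If $\log_2q\ge4nw^2/(g+1)$, then a strongly MDS $(n,k,\delta)$-code exists over $\F_q$ exactly when an $[N,\kappa]$ MDS block code does (Theorem~\ref{T-exist}). For bounded~$w$ and $g\ge\varepsilon n$, the hypothesis only asks that $q$ exceed a constant.
\item For bounded~$w$ and $g\ge\varepsilon n$ there are explicit strongly MDS codes over fields of size polynomial in~$n$ (Corollary~\ref{C-poly}).
\item If $k\mid\delta$, these explicit codes can be decoded in polynomial time whenever every window of $w$ time steps contains at most $(d-1)/2$ errors (Theorem~\ref{T-dec}).
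\end{enumerate}
Some assumption on the slack is necessary for fields of linear size, as Example~\ref{E}(3) shows.

Section~\ref{S2} reduces the strong MDS property to a bound on the number of zeros of a codeword. Section~\ref{S3} shows that this bound can be achieved by rescaling any MDS block code. The explicit construction is in Section~\ref{S4}, followed by examples in Section~\ref{S5} and by the decoder in Section~\ref{S6}.

\section{A Criterion for the Strong MDS Property}\label{S2}

The two expressions in~\eqref{e-d} correspond to two kinds of codewords. The shortest ones have to meet the Singleton bound exactly, while all others may have $g$ more zeros than linear algebra forces. The first observation goes back to~\cite{RS}.

\begin{prop}\label{P-nec}
If there is an MDS $(n,k,\delta)$-code over $\F$, then there is an $[N,\kappa]$ MDS block code over~$\F$.
\end{prop}

\begin{proof}
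Take a generator matrix whose row degrees $\nu_1,\ldots,\nu_k$ add up to~$\delta$. Multiplying the $i$th row by $D^a$ for $0\le a\le\mu-\nu_i$ gives at least $k(\mu+1)-\delta=\kappa$ codewords of degree at most~$\mu$, and these are linearly independent over~$\F$. Any $\kappa$ of them span a block code of length~$N$ and distance at least $d=N-\kappa+1$.
\end{proof}

From now on we consider matrices $G$ whose rows are grouped into blocks $G^{(0)},G^{(1)},\ldots$, where $G^{(b)}$ has $k_b$ rows of degree at most~$\mu_b$, and
\[
 k_0=\kappa,\qquad \mu_0=\mu,\qquad \sum_{b\ge1}k_b=\rho,\qquad \mu_b=\mu+1\ \text{ for }b\ge1 .
\]
The row space of $[G^{(0)}_0,\ldots,G^{(0)}_\mu]\in\F^{\kappa\times N}$ will be called the \emph{short code} of~$G$.

\begin{defi}
A \emph{position} is a pair $(\tau,i)$ with time $0\le\tau<w$ and coordinate $0\le i<n$. A message $u=\sum_{s<w}u_sD^s$ splits into \emph{parts} $u_\sigma\in\F^{k_b}$, indexed by $\sigma=(s,b)$. We call $\sigma$ \emph{active} at time~$\tau$, and at the positions $(\tau,i)$, if $s\le\tau\le s+\mu_b$. The \emph{support} of~$u$ is $S=\{\sigma\mid u_\sigma\ne0\}$, and we put $k(S)=\sum_{(s,b)\in S}k_b$.

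An \emph{active zero} of~$u$ is a position at which $uG$ vanishes although some $\sigma\in S$ is active. We say that $G$ has \emph{defect at most~$\gamma$} if every nonzero message has fewer than $k(S)+\gamma$ active zeros.
\end{defi}

\begin{theo}\label{T-crit}
Suppose that the short code of~$G$ is an $[N,\kappa]$ MDS code and that $G$ has defect at most $\gamma\le g$. Then $G_0$ has rank~$k$, and $G$ generates a strongly MDS $(n,k,\delta)$-code with
\begin{equation}\label{e-prof}
 d^c_j\ge\min\{d,\ (n-k)(j+1)+1-\gamma\}\qquad\text{for }0\le j<w .
\end{equation}
\end{theo}

\begin{proof}
A nonzero message $u_{w-1}D^{w-1}$ has fewer than $k+\gamma\le n$ active zeros, so $u_{w-1}G_0\ne0$. Hence $G_0$ has rank~$k$, and a codeword starts at the same time as its message. By time invariance, $d^c_j$ is the least weight of $(uG)_{[x,w-1]}$ among the messages starting at time $x=w-1-j$. Let $u$ be such a message, with support~$S$.

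If some $\sigma\in S$ is active at each of the times $x,\ldots,w-1$, the weight is at least $n(j+1)-(k(j+1)+\gamma-1)$, as required.

Otherwise let $\tau>x$ be the first time at which no $\sigma\in S$ is active. Delete all parts with $s\ge\tau$, which does not change the output before time~$\tau$. The remaining nonzero parts satisfy $s+\mu_b<\tau$. Thus $\tau-x=\mu+1+z$ with $z\ge0$, and now $k(S)\le\kappa(z+1)+\rho z=\kappa+zk$. If $z=0$, the output is a nonzero word of the short code and has weight at least~$d$. If $z\ge1$, its weight is at least
\[
 N+zn-(\kappa+zk+\gamma-1)=d+z(n-k)-\gamma\ge d .
\]
This proves~\eqref{e-prof}, and \eqref{e-d} gives $d^c_{w-1}\ge d$.

The degree of the code is at most $\kappa\mu+\rho(\mu+1)=\delta$. It cannot be smaller, because the generalized Singleton bound increases strictly with the degree.
\end{proof}

\section{Existence over Fields of Optimal Size}\label{S3}

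Take a generator matrix of any $[N,\kappa]$ MDS code over~$\F$ and label its columns $B_{0ji}$, where $0\le j\le\mu$ and $0\le i<n$. Each of the other $\rho$ rows of~$G$ will be a block of its own, so for $1\le b\le\rho$ we put $k_b=1$ and $B_{bji}=1$. Define $G$ by
\begin{equation}\label{e-Gx}
 \text{column $i$ of }G^{(b)}_j=x_{bji}B_{bji}\qquad(0\le j\le\mu_b),
\end{equation}
with multipliers $x_{bji}$ still to be chosen.

There are exponentially many patterns of zeros to exclude. We will show that, because of the slack, each of them confines the multipliers to a variety of large codimension. Trading slack for field size is also the theme of the work on randomly punctured Reed--Solomon codes in~\cite{GZ,AGL}. We begin with generic multipliers. The convex weights in the following proof are akin to the exponents used in~\cite{ANNR,ANP}.

\begin{lemma}\label{L-gen}
Let the multipliers lie in an extension field $\Omega$ of~$\F$. Let $I$ be a set of coordinates such that the $x_{bji}$ with $i\in I$ are algebraically independent over~$\F$. Then a nonzero message over~$\Omega$ with support~$S$ has at most $k(S)-1$ active zeros $(\tau,i)$ with $i\in I$.
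\end{lemma}

\begin{proof}
For $i\in I$ give $x_{bji}$ the weight $(nj+i-b/k)^2$. Assigning to a polynomial in these elements the least weight of its monomials defines a valuation which is trivial on~$\F$. Extend it to a real valuation $\val$ of~$\Omega$.

Identify the position $(\tau,i)$ with the integer $p=n\tau+i$; only $i\in I$ will be considered. For $\sigma=(s,b)\in S$ let $a_\sigma$ be the least valuation of an entry of~$u_\sigma$, and put
\[
 c_\sigma=ns+b/k,\qquad \psi_\sigma(p)=(p-c_\sigma)^2+a_\sigma .
\]
The entry of $uG$ at~$p$ is the sum, over the active $\sigma\in S$, of the terms $x_{b,\tau-s,i}\,u_\sigma B_{b,\tau-s,i}$. The term of~$\sigma$ has valuation at least $\psi_\sigma(p)$. For fixed~$\sigma$ this inequality is strict at no more than $k_b-1$ positions. Indeed, any $k_b$ of the columns $B_{bji}$ form an invertible matrix over~$\F$, so $k_b$ strict inequalities would force all entries of $u_\sigma$ to have valuation greater than~$a_\sigma$.

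Order $S$ by the distinct numbers~$c_\sigma$. The index $\sigma$ is active on the interval $ns\le p<n(s+\mu_b+1)$, and both ends of this interval are nondecreasing in~$\sigma$. Call $\sigma$ a \emph{minimizer} at~$p$ if it minimizes $\psi_\sigma(p)$ among the active elements of~$S$. If $\sigma$ is a minimizer at~$p$ and $\sigma'$ is one at $p'>p$, then $\sigma\le\sigma'$. For otherwise both would be active at both positions, and the strictly decreasing function $\psi_\sigma-\psi_{\sigma'}$ would be nonpositive at~$p$ and nonnegative at~$p'$.

Charge each active zero to its smallest minimizer~$\sigma$. A sum with a unique term of least valuation is nonzero. So either the inequality for~$\sigma$ is strict at this position, or there is a second, larger minimizer. The first case occurs at most $k_b-1$ times. The second occurs at most once, since $\sigma$ is not a minimizer at any later position, and it never occurs for the largest element of~$S$. Summing over~$S$ gives the bound.
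\end{proof}

By the degree of an affine variety over the algebraic closure $\overline\F$ we mean the sum of the degrees of its irreducible components. We use three standard facts.
\begin{enumerate}
\item[(a)] $\deg(X\cap X')\le\deg X\cdot\deg X'$.
\item[(b)] The closure of the image of~$X$ under a linear map has degree at most $\deg X$.
\item[(c)] $X$ has at most $q^{\dim X}\deg X$ points with coordinates in $\F_q$.
\end{enumerate}
For (a) and~(b) see~\cite{He}. Fact~(c) follows from~(a) by induction on the dimension: cut each component of positive dimension with the $q$ hyperplanes on which a nonconstant coordinate takes a value in~$\F_q$.

\begin{theo}\label{T-exist}
Suppose that
\[
 \log_2q\ \ge\ \frac{4n(M+1)^2}{g+1}.
\]
Then a strongly MDS $(n,k,\delta)$-code exists over $\F_q$ if and only if an $[N,\kappa]$ MDS block code exists over~$\F_q$.
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{P-nec}. For sufficiency we use~\eqref{e-Gx}. By Theorem~\ref{T-crit} it is enough to find multipliers in~$\F$, with all $x_{0ji}\ne0$, for which $G$ has defect at most~$g$. Let $J$ be the number of multipliers.

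Fix a nonempty support~$S$ and a set~$Z$ of $k(S)+g$ positions, at each of which some $\sigma\in S$ is active. Let $V_{S,Z}\subseteq\overline\F^{\,J}\times\overline\F^{\,k(S)}$ be the variety of all pairs $(x,(u_\sigma)_{\sigma\in S})$ for which $uG$ vanishes on~$Z$. It is cut out by $|Z|$ quadratic equations, so its degree is at most $2^{|Z|}$.

Let $Y$ be a component of $V_{S,Z}$ on which none of the vectors $u_\sigma$ vanishes identically, and let $z$ be the codimension of the closure of its projection to $\overline\F^{\,J}$. In the function field $\Omega$ of~$Y$, some $J-z$ of the multipliers are algebraically independent. Let $I$ be the set of coordinates which carry none of the other $z$ multipliers. The coordinate functions $u_\sigma$ form a message over~$\Omega$ with support~$S$, and it has at least $|Z|-zw$ active zeros with coordinate in~$I$. Lemma~\ref{L-gen} gives $k(S)+g-zw\le k(S)-1$, that is,
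\[
 z\ge(g+1)/w .
\]
By hypothesis, $q^{-z}\le16^{-nw}$.

If $x\in\F^J$ does not give defect at most~$g$, then it lies in the projection of such a component for some $S$ and~$Z$. There are at most $2^{nw}$ supports, and $\sum_Z2^{|Z|}\le3^{nw}$. By (b) and~(c), the fraction of these~$x$ is at most $(6/16)^{nw}<2^{-nw}$. On the other hand, the fraction of all $x\in\F^J$ with every $x_{0ji}\neq0$ is $(1-1/q)^N\ge2^{-nw}$. Hence suitable multipliers exist.
\end{proof}

For large slack the assumption on~$q$ is automatic.

\begin{cor}\label{C-exact}
Let $\kappa\ge2$ and $(g+1)\log_2d\ge4n(M+1)^2$. Then the equivalence of Theorem~\ref{T-exist} holds for every prime power~$q$. In particular, a strongly MDS $(n,k,\delta)$-code exists over $\F_q$ whenever
\[
 q\ \ge\ n\Big(\Big\lfloor\frac\delta k\Big\rfloor+1\Big)-1,
\]
and for prime~$q$ this condition is also necessary.
\end{cor}

\begin{proof}
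We have $2\le\kappa\le N-2$. An $[N,\kappa]$ MDS code over $\F_q$ therefore requires $q\ge N-\kappa+1=d$ and $q>\kappa$, see \cite[Ch.~11]{MS}. If $q\ge d$, Theorem~\ref{T-exist} applies. If $q<d$, neither code exists, by Proposition~\ref{P-nec}. Extended Reed--Solomon codes provide the block code for $q\ge N-1$. Finally, Ball~\cite{Ba} proved that an MDS code of dimension $2\le\kappa\le q$ over a prime field has length at most $q+1$.
\end{proof}

Fix a rate $k/n$ and a constant~$C$, and let $n$ grow. For $1\le\delta\le Cn$ the number $M$ is bounded, and $g$ runs periodically through $0,\ldots,n-k-1$. Thus Corollary~\ref{C-exact} covers all but a fraction $O(1/\log n)$ of these degrees.

\section{An Explicit Construction}\label{S4}

Choose positive integers $w',c,t$ such that, with $\ell:=w'c$,
\begin{equation}\label{e-par}
 w'\ge w,\qquad tc\ge n,\qquad 20w^4\ell\le g .
\end{equation}
Let $Q\equiv1\pmod{t\ell}$ be a prime power, let $\K=\F_Q$ and $\F=\F_{Q^t}$, and let $\varphi(a)=a^Q$. We apply $\varphi$ to polynomials coefficientwise. Take $\omega\in\K$ of order~$t\ell$ and put $\alpha=\omega^{tc}$. Since $\omega^\ell$ has norm~$1$ in the extension $\F/\K$, there is $\theta\in\F$ with $\theta^{Q-1}=\omega^\ell$. The points
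\[
 y_{\tau i}=\alpha^\tau\omega^i\in\K\qquad(0\le\tau<w,\ 0\le i<n)
\]
are distinct. As $\alpha^\ell=1$, they satisfy $\varphi(\theta^i)=y_{\tau i}^\ell\theta^i$.

This time we use just two blocks, with $k_0=\kappa$ and $k_1=\rho$; the second is absent if $\rho=0$. The entry of $G^{(b)}$ in row~$a$ and column~$i$ is
\begin{equation}\label{e-G}
 \sum_{j=0}^{\mu_b}(\alpha^j\omega^i)^a\,\theta^{i(b-2j)}D^j\qquad(0\le a<k_b,\ 0\le i<n).
\end{equation}
The short code is a generalized Reed--Solomon code with evaluation points $y_{ji}$, and so it is MDS.

Identify $\sigma=(s,b)$ with the integer $2s+b$, and attach to the part $u_\sigma$ the polynomial $f_\sigma(Y)=\sum_{a<k_b}u_{\sigma,a}\alpha^{-sa}Y^a$. Then $v=uG$ satisfies
\begin{equation}\label{e-eval}
 \theta^{2i\tau}v_{\tau,i}=\sum_{\sigma\text{ active at }\tau}f_\sigma(y_{\tau i})\,\theta^{i\sigma}.
\end{equation}
The $\K$-linear operators $\Phi_\sigma f=Y^{\ell\sigma}\varphi(f)$ on $\F[Y]$ describe the action of $\varphi$ on these terms:
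\begin{equation}\label{e-Phi}
 \varphi\big(f(y_{\tau i})\theta^{i\sigma}\big)=(\Phi_\sigma f)(y_{\tau i})\,\theta^{i\sigma}.
\end{equation}

The next lemma underlies both the distance bound and the decoder. Conjugating polynomials evaluated on a subfield is an idea of Guruswami and Xing~\cite{GX}, and the determinant is a relative of the folded Wronskian in~\cite{GK}. A $2\times2$ determinant of a similar kind occurs in~\cite{SQF}.

\begin{lemma}\label{L-W}
Let $\emptyset\ne S\subseteq\{0,\ldots,2w-1\}$, and let $f_\sigma\in\F[Y]$ be nonzero for $\sigma\in S$.
\begin{enumerate}
\item[(a)] The polynomial $W=\det\big(\Phi_\sigma^hf_\sigma\big)_{0\le h<|S|,\,\sigma\in S}$ is nonzero.
\item[(b)] There are at most $\sum_{\sigma\in S}\deg f_\sigma+3w^3\ell$ positions $(\tau,i)$ at which
$\sum_{\sigma\in A}f_\sigma(y_{\tau i})\theta^{i\sigma}=0$ for some nonempty $A\subseteq S$. The set $A$ may depend on the position.
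\end{enumerate}
\end{lemma}

\begin{proof}
The terms of the determinant correspond to the bijections $h:S\to\{0,\ldots,|S|-1\}$. The term of~$h$ vanishes at $Y=0$ to the order $\sum_\sigma\ord f_\sigma+\ell\sum_\sigma\sigma h(\sigma)$. By the rearrangement inequality, only the decreasing bijection minimizes this number. This proves~(a).

The increasing bijection maximizes $\sum_\sigma\sigma h(\sigma)$, and it satisfies $h(\sigma)\le\sigma$. Hence
\[
 \deg W\le\sum_{\sigma\in S}\deg f_\sigma+\ell\sum_{\sigma<2w}\sigma^2\le\sum_{\sigma\in S}\deg f_\sigma+3w^3\ell .
\]
Apply $\varphi^h$ to a relation as in~(b). By~\eqref{e-Phi}, the nonzero vector with entries $\theta^{i\sigma}$ for $\sigma\in A$, and $0$ elsewhere, lies in the kernel of the matrix at $Y=y_{\tau i}$. So $y_{\tau i}$ is a root of~$W$, and (b) follows.
\end{proof}

\begin{theo}\label{T-expl}
Under the conditions~\eqref{e-par}, the matrix~\eqref{e-G} generates a strongly MDS $(n,k,\delta)$-code.
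\end{theo}

\begin{proof}
By~\eqref{e-eval} and Lemma~\ref{L-W}(b), a nonzero message with support~$S$ has at most $k(S)-|S|+3w^3\ell$ active zeros. So the defect is at most $3w^3\ell\le g$, and Theorem~\ref{T-crit} applies.
\end{proof}

\begin{cor}\label{C-poly}
Fix a prime~$p$, a number $\varepsilon>0$ and a bound on~$M$. For all sufficiently large~$n$ and $g\ge\varepsilon n$, the construction can be carried out with bounded~$t$ over a field of characteristic~$p$ and size $n^{O(1)}$, in deterministic polynomial time.
\end{cor}

\begin{proof}
Take $w'\in\{w,w+1\}$ prime to~$p$. Let $c=p^a-1$ be as large as possible subject to $20w^4w'c\le g$, and take $t\in\{\lceil n/c\rceil,\lceil n/c\rceil+1\}$ prime to~$p$. Then $c$ is at least a constant multiple of~$n$, so $t$ is bounded. All powers of $p^a$ are congruent to~$1$ modulo~$c$. Therefore the order of $p^a$ modulo $tw'c$ is at most $tw'$, and we may take $Q\le(c+1)^{tw'}\le n^{tw'}$. The field and the elements $\omega,\theta$ can be found by exhaustive search.
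\end{proof}

\section{Examples}\label{S5}

The constants in our results are large, and the following examples are meant to show the dependence on the length.

\begin{exa}\label{E}
(1) For $(3m,m,m)$-codes we have $M=2$, $g=m$, $N=6m$ and $\kappa=m$. By Theorem~\ref{T-exist} there is a strongly MDS code over every field with $q\ge\max\{6m-1,\,2^{108}\}$, and there is none over a prime field with $q<6m-1$. Sections~\ref{S4} and~\ref{S6} give explicit, efficiently decodable codes over fields of polynomial size. In comparison, a maximum distance profile for these parameters requires $q=\Omega(m^2/\log^2m)$, and the construction of~\cite{SQF} uses a field of size at least $(6m-1)^{m/2}$. Both facts are from~\cite{SQF}.

(2) For $(3m,m,m-1)$-codes with $m\ge2$ we have $M=1$, $g=m+1$ and $\kappa=1$. Here the block code exists over every field. So any single field with $q\ge2^{48}$ carries strongly MDS codes with these parameters for all~$m$.

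(3) For $(3m,2m,\delta)$-codes with $1\le\delta\le m$ we have $M=1$, $g=m-\delta$ and $N=3m$. If $\delta\le(1-\varepsilon)m$ and $m$ is large, every $q\ge3m-1$ is admissible. If $\delta=m$, a strongly MDS code has a maximum distance profile. By the duality theorem of~\cite{GRS}, so does its dual, which is a $(3m,m,m)$-code. Hence $q=\Omega(m^2/\log^2m)$, and Corollary~\ref{C-exact} would be false without an assumption on the slack.
\end{exa}

\section{Decoding the Explicit Codes}\label{S6}

In this section $G$ is the matrix~\eqref{e-G} and $k\mid\delta$. Thus $\mu\ge1$, and the parts of a message are its coefficients~$u_s$. We write $f_s$ for the polynomial of~$u_s$, which has the exponent $\sigma=2s$. Let $u=\sum_{s\ge0}u_sD^s$, and suppose that $\hat v=uG+\epsilon$ is received, where
\begin{equation}\label{e-err}
 \wt(\epsilon_{[j,j+w-1]})\le e:=\Big\lfloor\frac{d-1}2\Big\rfloor\qquad\text{for all }j\ge0 .
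\end{equation}
For rate $(n-1)/n$ this is the hypothesis of the feedback decoder in~\cite{GRS}, whose main step is a search over error patterns. We replace that search with a bounded number of key equations in the style of Welch and Berlekamp~\cite{WB}. A successful key equation reveals one coefficient of the message, though not necessarily the first unknown one.

Suppose that some coefficients of~$u$ are known. Subtract their contribution from~$\hat v$ and shift time so that the first unknown coefficient is~$u_0$. Put $r_{\tau i}=\theta^{2i\tau}\hat v_{\tau,i}$. At each correct position we have, by~\eqref{e-eval},
\[
 r_{\tau i}=\sum_{s\text{ unknown, active at }\tau}f_s(y_{\tau i})\,\theta^{2is}.
\]
For a set $P$ of positions, let $S(P)$ be the set of unknown indices which are active somewhere in~$P$. For $T\subseteq S(P)$, let $P_T$ be the set of positions in~$P$ at which some $s\in T$ is active. Let $\corr(P)$ and $\err(P)$ count the correct and the erroneous positions in~$P$.

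\begin{defi}
Let $m=|S(P)|\ge1$ and $\Delta\ge1$. The \emph{trial} $(P,\Delta)$ is the following computation. By linear algebra over~$\F$, find polynomials $\Lambda_0,\ldots,\Lambda_{m-1}$ and $A_s$, $s\in S(P)$, not all zero, such that
\[
 \deg\Lambda_h<\Delta,\qquad \deg A_s\le k+\Delta-2+2\ell s(m-1),
\]
and
\begin{equation}\label{e-key}
 \sum_{h<m}\Lambda_h(y_{\tau i})\,\varphi^h(r_{\tau i})=\sum_{s\in S(P)\text{ active at }\tau}A_s(y_{\tau i})\,\theta^{2is}\qquad\text{for }(\tau,i)\in P .
\end{equation}
Next find $s\in S(P)$ for which the $\K$-linear map $L_sf=\sum_h\Lambda_h\Phi_{2s}^hf$ is injective on the polynomials of degree less than~$k$. Solve $L_sf=A_s$ in this space and return $f$ as the value of~$f_s$. If any of these steps is impossible, return nothing.
\end{defi}

Put $\eta=5w^3\ell$.

\begin{prop}\label{P-trial}
Suppose that $\err(P)<m\Delta$ and that
\begin{equation}\label{e-hall}
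 \corr(P_T)>|T|(k+\Delta-2)+\eta\qquad\text{for all nonempty }T\subseteq S(P),
\end{equation}
where $\eta$ may be replaced by~$0$ if $m=1$. Then the trial $(P,\Delta)$ returns the correct value of some unknown coefficient.
\end{prop}

\begin{proof}
The polynomials $\Lambda_h$ have $m\Delta>\err(P)$ coefficients. So they can be chosen, not all zero, such that $\sum_h\Lambda_h(y_{\tau i})\varphi^h(\theta^{2i\tau}\epsilon_{\tau,i})=0$ on~$P$. By~\eqref{e-Phi}, the choice $A_s=L_sf_s$ then solves~\eqref{e-key}.

Now take any nonzero solution, and put $E_s=A_s-L_sf_s$ and $T=\{s\mid E_s\ne0\}$. Suppose $T\neq\emptyset$. At each correct position of~$P_T$ the sum of $E_s(y_{\tau i})\theta^{2is}$ over the active $s\in T$ vanishes. Lemma~\ref{L-W}(b) yields
\[
 \corr(P_T)\le|T|(k+\Delta-2)+2w^3\ell+3w^3\ell ,
\]
contrary to~\eqref{e-hall}. If $m=1$, the correct positions of $P_T$ give roots of a single polynomial of degree at most $k+\Delta-2$, which is again a contradiction.

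Thus $A_s=L_sf_s$ for all~$s$, and in particular $(\Lambda_0,\ldots,\Lambda_{m-1})\ne0$. If every $L_s$ annihilated some polynomial $f'_s\ne0$, this vector would be in the left kernel of the $m\times m$ matrix $(\Phi_{2s}^hf'_s)$, contradicting Lemma~\ref{L-W}(a). So some $L_s$ is injective, and for any such~$s$ the trial returns~$f_s$.
\end{proof}

Divide the $n$ positions of each time into at most $t$ \emph{cells} of at most $c$ positions each. It remains to show that one of a bounded number of trials succeeds, whichever coefficients are already known.

\begin{lemma}\label{L-cells}
Under~\eqref{e-err}, the hypotheses of Proposition~\ref{P-trial} hold for some union of cells~$P$ and some
\begin{equation}\label{e-Delta}
 \Delta\in\Big\{\Big\lfloor\frac{e}{|S(P)|}\Big\rfloor+1,\ \Big\lfloor\frac{n-k}2\Big\rfloor-\eta+1\Big\}.
\end{equation}
\end{lemma}

The proof is combinatorial and is given in the appendix.

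\begin{theo}\label{T-dec}
Let $k\mid\delta$ and assume~\eqref{e-err}. The following algorithm computes $u_0$ from $\hat v_{[0,2w-2]}$ with $2^{O(w^2t)}n^3$ field operations. In the situation of Corollary~\ref{C-poly} this is $O(n^3)$.
\begin{description}
\item[Step 1:] Start with a list containing only the empty assignment of message coefficients.
\item[Step 2:] While some assignment in the list has a first unassigned index $x<w$, remove it from the list. Treating its values as known, run the trials $(P,\Delta)$ for all unions of cells~$P$ in the window $[x,x+w-1]$ with $S(P)\neq\emptyset$ and both values in~\eqref{e-Delta}. For each value returned, add the correspondingly extended assignment to the list.
\item[Step 3:] Find an assignment in the list whose encoding differs from $\hat v_{[0,w-1]}$ in at most $e$ positions, and output its value for~$u_0$.
\end{description}
Subtracting $u_0G$ and repeating recovers the whole message.
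\end{theo}

\begin{proof}
By Proposition~\ref{P-trial} and Lemma~\ref{L-cells}, a correct assignment which is removed in Step~2 has a correct extension. So the final list contains the true values of $u_0,\ldots,u_{w-1}$, and these pass the test of Step~3. Any assignment which passes has an encoding within distance $2e<d=d^c_{w-1}$ of the true one on this window. It therefore has the correct~$u_0$.

Only the indices $0,\ldots,2w-2$ are ever assigned, and each assignment has at most $2^{wt+1}$ extensions. Hence there are $2^{O(w^2t)}$ trials. Each one consists of $O(w)$ linear systems of size $O(tnw)$ over $\F$ or~$\K$.
\end{proof}

\begin{rem}
Our proofs use only the relations $w>\mu$, $g\le n-k$ and $d\le(n-k)w+1-g$. These also hold when $(w,g)$ is replaced by $(M+2,\,n-k)$. So if one allows a single extra time step, asking for $d^c_{M+1}=d$, then all results hold with $n-k$ in place of the slack, and no condition on $\delta$ modulo $n-k$ remains.
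\end{rem}

\section{Conclusion}

For fixed rate, bounded memory and almost all degrees, the field size problem for strongly MDS convolutional codes is the same as that for MDS block codes. When the slack is proportional to the length, fields of polynomial size admit an explicit construction and, for $k\mid\delta$, decoding in cubic time.

Several questions remain open. We obtain no smaller fields for strongly MDS codes when $n-k$ divides~$\delta$, and in particular we do not settle the question from~\cite{GRS} about the smallest field carrying a superregular Toeplitz matrix of given size. Our decoder does not cover the case $k\nmid\delta$. Finally, the constants grow quickly with the memory and are far too large for practical use.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{L-cells}]
Put $\beta=e/w$. From~\eqref{e-d}, \eqref{e-par} and $\mu\ge1$ we have
\begin{equation}\tag{A.1}\label{A1}
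 \beta\le\frac{n-k}2-\frac g{2w},\qquad \max\{\eta,\,wc\}\le\frac g{4w},\qquad e\ge\frac{n-k}2 .
\end{equation}
Let $j$ be the first time such that $[0,j]$ contains at most $(j+1)\beta$ errors. By~\eqref{e-err} we have $j<w$. Minimality of~$j$ implies that
\begin{equation}\tag{A.2}\label{A2}
 [x,j]\text{ contains at most }(j-x+1)\beta\text{ errors for all }0\le x\le j .
\end{equation}
Let $T$ be a nonempty set of unknown indices with $s+\mu\le j$ for all $s\in T$. Its elements are active at $|T|+\mu$ or more times in all. Since $n(\mu+1)=d+k-1\ge2e+k$, the number of correct positions at these times is at least
\begin{equation}\tag{A.3}\label{A3}
 n(|T|+\mu)-e\ \ge\ (|T|-1)n+k+e .
\end{equation}

\medskip\noindent
\emph{Case 1: at some time $\tau\le j$ no unknown index is active.} Then $\tau>0$. Let $P$ consist of all positions before time~$\tau$, and put $m=|S(P)|$ and $\Delta=\lfloor e/m\rfloor+1$. We have $\err(P)\le e<m\Delta$. Every $s\in S(P)$ satisfies $s+\mu<\tau$, so \eqref{A3} gives
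\[
 \corr(P_T)-|T|(k+\Delta-2)\ \ge\ |T|+(|T|-1)(n-k)+e\Big(1-\frac{|T|}m\Big).
\]
This is positive. For $m\ge2$ it exceeds $\min\{n-k,\,e/2\}$, which is at least~$\eta$ by~\eqref{A1}.

\medskip\noindent
\emph{Case 2: at every time in $[0,j]$ some unknown index is active.} Let $U$ be the set of all positions with time in $[0,j]$, and put $\lambda=\lfloor(n+k)/2\rfloor\le n-\beta$. We claim that
\begin{equation}\tag{A.4}\label{A4}
 \corr(U_T)\ge\lambda|T|\qquad\text{for all }T\subseteq S(U).
\end{equation}
Split $T$ according to the maximal time intervals which make up~$U_T$. If such an interval ends before~$j$, use \eqref{A3} together with $n\ge\lambda$ and $k+e\ge\lambda$. If it ends at~$j$, it has at least as many times as indices, and by~\eqref{A2} it has on average at least $n-\beta$ correct positions per time. This proves~\eqref{A4}.

We will find a nonempty union of cells $P\subseteq U$ such that, with $m=|S(P)|$,
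\begin{enumerate}
\item[(i)] $\corr(P_T)\ge\lambda|T|$ for all $T\subseteq S(P)$,
\item[(ii)] $\corr(P)\le\lambda m+wc$,
\item[(iii)] $\err(P)\le\beta|P|/n$.
\end{enumerate}
This suffices. Indeed, take $\Delta=\lambda-k-\eta+1$, the second value in~\eqref{e-Delta}. Then (i) implies~\eqref{e-hall}, while (ii), (iii) and~\eqref{A1} give
\[
 \err(P)\le\frac{\beta}{n-\beta}\corr(P)\le\beta m+wc\le m\Big(\frac{n-k}2-\eta\Big)<m\Delta .
\]

Call a cell $C\subseteq U$ \emph{clean} if $\err(C)\le\beta|C|/n$. Suppose first that some nonempty union~$P$ of clean cells satisfies $\corr(P)\ge\lambda|S(P)|$, and take a minimal one. Every smaller union of cells $P'\subset P$ then satisfies $\corr(P')\le\lambda|S(P')|$. Applying this to $P\setminus P_T$ gives~(i), and applying it to $P$ with one cell removed gives~(ii). Property~(iii) holds because all cells of~$P$ are clean.

Now suppose that there is no such union. Call a set of correct positions in~$U$ \emph{independent} if each of its positions can be assigned to an unknown index active there, with no index receiving more than $\lambda$ positions. These sets form a transversal matroid. By Hall's theorem and our assumption, the set of all correct positions in clean cells is independent. By Hall's theorem and~\eqref{A4}, the matroid has rank $\lambda|S(U)|$.

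Extend the set of correct positions in clean cells greedily to a basis~$X$, going through the other cells one after another. Let $P$ be the union of the clean cells and the cells which meet~$X$. In an assignment of~$X$ every index receives exactly $\lambda$ positions. So $S(P)=S(U)$ and (i) holds. Positions with the same time have the same active indices. Hence, once the greedy procedure rejects a position, it rejects all later ones with that time. For each time, at most one cell of~$P$ therefore contains correct positions outside~$X$, which gives~(ii). Finally, $U$ satisfies~(iii) by~\eqref{A2}, and $P$ arises from $U$ by deleting cells which are not clean. So $P$ satisfies~(iii) as well.
\end{proof}

\end{document}
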